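\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=2cm,bottom=2cm,footskip=1cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\pr}{\partial}
\newcommand{\Td}{\widetilde}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\To}{\rightarrow}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\WF}{{\rm WF}}
\newcommand{\im}{{\rm Im\,}}

\title{Functional calculus for Toeplitz operators on CR manifolds\\ by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

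\begin{document}
\maketitle

\begin{abstract}
Galasso and Hsiao proved that, on a compact CR manifold with non-degenerate Levi form, a smooth function of a self-adjoint Toeplitz operator of order zero is a complex Fourier integral operator of Szeg\H{o} type. We give a short proof of this theorem, in its full generality, by expanding the function in Taylor series at the principal symbol. No resolvent or parametrix is constructed. The proof also gives a formula for the complete singularity of the kernel.
\end{abstract}
\tableofcontents

\section{Introduction}

Toeplitz operators on a CR manifold are the compressions of pseudodifferential operators by the Szeg\H{o} projection. Their theory was founded by Boutet de Monvel and Guillemin~\cite{bg}, after the description of the Szeg\H{o} kernel in~\cite{bs}. Hsiao~\cite{hsiao} extended that description to $(0,q)$ forms and indefinite Levi forms, and Galasso and Hsiao developed the corresponding Toeplitz calculus in~\cite{gh1,gh}. The central result of~\cite{gh}, from which their theorems on spectral dimensions and on reduction are derived, says that $\tau(T)$ has the same microlocal structure as the Szeg\H{o} projection when $T$ is a Toeplitz operator and $\tau$ is a smooth function. The purpose of this paper is to give a simpler proof of that result.

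We know of two earlier methods. In~\cite{gh}, the Helffer--Sj\"ostrand formula reduces the problem to the resolvent $(z-T)^{-1}$. One then needs classes of symbols and operators with controlled growth as $\im z\To0$, an order reduction lemma in these classes, a recursive parametrix construction, and Sobolev estimates for the resolvent. The resolvent is also the tool of~\cite{hhms}, for operators of order one. The second method, described in the introduction of~\cite{hhms}, concerns functions on a strictly pseudoconvex manifold. It uses the theorem of~\cite{bg} that $T$ is the compression of a pseudodifferential operator commuting microlocally with the Szeg\H{o} projection, and then requires the functional calculus for pseudodifferential operators~\cite{str}. For the analogous result on Berezin--Toeplitz operators, see~\cite{ch03}.

Our proof needs none of these constructions. Apart from textbook facts, it uses the description of the Szeg\H{o} kernel and the complex stationary phase formula. Both are stated in Section~\ref{s:prelim}, together with the notation.

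\subsection{Main results: Functional calculus for Toeplitz operators}

Throughout, $(X,T^{1,0}X)$ is a compact orientable CR manifold of dimension $2n+1$, $n\geq1$, with contact form $\omega_0$ and Levi form $\mathcal L$. As in~\cite{gh}, we make the following hypothesis.

\begin{ass}\label{a:main}
$\mathcal L$ has $n_-$ negative and $n_+=n-n_-$ positive eigenvalues at every point, $q=n_-$, and the range of the Kohn Laplacian $\Box^q_b$ is closed in $L^2$.
\end{ass}

Write $S$ for the orthogonal projection of $L^2_{(0,q)}(X)$ onto ${\rm Ker\,}\Box^q_b$. It splits as $S=S_-+S_+$, where $S_\mp$ is microlocally supported on the rays through $\mp\omega_0$. If $q\neq n_+$ we take $S_-=S$ and $S_+=0$, and all terms with the sign $+$ are to be omitted below. Let $P$ be a self-adjoint classical pseudodifferential operator of order $0$ on $(0,q)$ forms whose principal symbol $\sigma^0_P$ is scalar. Put
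\[
T:=SPS,\qquad f_\mp(x):=\sigma^0_P(x,\mp\omega_0(x)).
\]
The operator $T$ is bounded and self-adjoint. The functions $f_\mp$ are smooth and real, and we identify them with multiplication operators. Let $\Psi_n(X)$ be the space of complex Fourier integral operators of Szeg\H{o} type of order $n$ (Definition~\ref{d:szego}).

\begin{thm}\label{t:main}
Under Assumption~\ref{a:main}, let $\tau\in\C^\infty(\Real)$. Then $\tau(T)S\in\Psi_n(X)$, and
\begin{equation}\label{e:lead}
\sigma^0_{\tau(T)S,\mp}(x,x)=\frac12\pi^{-n-1}\abs{\det\mathcal L_x}\,\tau\bigl(\sigma^0_P(x,\mp\omega_0(x))\bigr)\,\pi_{x,n_\mp},\qquad x\in X.
\end{equation}
If $\tau(0)=0$, the same conclusions hold for $\tau(T)$.
\end{thm}

The last assertion follows from the first, because $T(I-S)=0$ gives $\tau(T)(I-S)=\tau(0)(I-S)$. For $\tau\in\C^\infty_c(\Real)$ with $0\notin{\rm supp\,}\tau$, it is \cite[Theorem 1.1]{gh}. (The order written $k$ there is $n$; see \cite[Theorems 3.6 and 3.7]{gh}.)

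\subsection{Main results: The Taylor expansion}

Define operators, independent of $\tau$, by
\begin{equation}\label{e:Aj}
A_{0,\mp}:=S_\mp,\qquad A_{j+1,\mp}:=TA_{j,\mp}-A_{j,\mp}f_\mp .
\end{equation}
On the level of kernels, $A_{j,\mp}(\cdot,y)=(T-f_\mp(y))^jS_\mp(\cdot,y)$. Thus the Taylor polynomials of $\tau$ at $f_\mp(y)$ give the operators
\begin{equation}\label{e:BN}
B_N:=\sum_{\mp}\sum_{j<N}\frac1{j!}\,A_{j,\mp}\,\tau^{(j)}(f_\mp).
\end{equation}

\begin{thm}\label{t:taylor}
In the situation of Theorem~\ref{t:main}, for each $k\in\mathbb N$ the kernel of $\tau(T)S-B_N$ is of class $\C^k$ on $X\times X$ when $N$ is large enough.
\end{thm}

The two theorems are proved together, in three steps. First, each step of \eqref{e:Aj} adds either a zero on the diagonal or half a negative power of the frequency. So the kernel of $A_{j,\mp}$ becomes arbitrarily regular, and the Taylor series can be summed in $\Psi_n(X)$. Second, since $e^{i\mu T}$ is unitary for real $\mu$, the Taylor remainder is regular in the variable $y$. Third, self-adjointness transfers this regularity to the variable $x$.

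The ingredients have precedents. Counting a negative power of the frequency as two zeros on the diagonal is the filtration that Charles~\cite{ch16} uses for Berezin--Toeplitz kernels; it also underlies the kernel calculus of Ma and Marinescu~\cite{mm}. Expansions of functions of pseudodifferential operators in the derivatives of the function occur in Widom~\cite{widom}, and non-commutative Taylor formulas are studied in~\cite{paycha,hmn}. The composition argument of Section~\ref{s:comp} is the standard one (compare~\cite{bs,hm,gh1}); we write it out in order to keep track of the zeros. Our contribution is to combine these through \eqref{e:Aj} and the symmetry argument in the third step.

\section{Preliminaries}\label{s:prelim}

\subsection{Standard notations}

We identify operators with their distribution kernels, and $A\equiv B$ means that $A-B$ is smooth on the set under consideration. Points of $T^*(X\times X)$ are written $(x,\xi,y,\eta)$, and $\WF'$ is obtained from the wave front set $\WF$ by changing the sign of $\eta$. On a coordinate patch $D$ we put $x'=(x_1,\ldots,x_{2n})$.

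For $k\in\mathbb Z$, let $S^k_{\rm cl}$ be the space of symbols of type $(1,0)$ on $D\times D\times\Real_+$ having an expansion
\[
a(x,y,t)\sim\sum_{l\geq0}a_l(x,y)\,t^{k-l},
\]
where $a_l$ is smooth and $a_l(x,y)$ is a linear map from $T^{*0,q}_yX$ to $T^{*0,q}_xX$. Fix $\theta\in\C^\infty(\Real)$ with $\theta=0$ for $t\leq1$ and $\theta=1$ for $t\geq2$. If $\varphi(x,y)$ is smooth, $\im\varphi\geq0$, and $\dd\varphi\neq0$ where $\varphi=0$, we have the oscillatory integral
\[
I_\varphi(a):=\int_0^\infty e^{it\varphi(x,y)}a(x,y,t)\,\theta(t)\,\dd t .
\]
Its wave front set lies over $\set{\varphi=0}$, in the positive multiples of $\dd\varphi$ \cite[Theorem 8.1.9]{hor}. At points where $\varphi\neq0$, the formula $\int_0^\infty e^{it\varphi}t^k\dd t=k!(-i\varphi)^{-k-1}$ gives
\begin{equation}\label{e:pole}
I_\varphi(a)=\bigl(k!\,a_0+o(1)\bigr)(-i\varphi)^{-k-1}\quad\text{as }\varphi\To0,\qquad a\in S^k_{\rm cl},\ k\geq0 .
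\end{equation}
Indeed, the other terms of the expansion give poles of lower order, a logarithm and a bounded function.

\subsection{CR manifolds and the Szeg\H{o} kernel}

The form $\omega_0$ is real, vanishes nowhere and annihilates $T^{1,0}X\oplus T^{0,1}X$. The Levi form is $\mathcal L_x(U,\overline V)=-\frac1{2i}\dd\omega_0(U,\overline V)$ for $U,V\in T_x^{1,0}X$. The Reeb field $R$ satisfies $\omega_0(R)=-1$ and $\dd\omega_0(R,\cdot)=0$. We use a Hermitian metric on $TX\otimes\mathbb C$, real on real vectors, for which $R$ has length one and $T^{1,0}X$, $T^{0,1}X$, $\mathbb CR$ are mutually orthogonal. It determines the volume form $\dd v$, the space $L^2_{(0,q)}(X)$, the Gaffney extension $\Box^q_b$ of the Kohn Laplacian, and the product $\det\mathcal L_x$ of the eigenvalues of $\mathcal L_x$.

Take an orthonormal basis $W_1,\ldots,W_n$ of $T^{1,0}_xX$ diagonalizing $\mathcal L_x$, with the negative eigenvalues first, and let $e_1,\ldots,e_n$ be dual to $\overline W_1,\ldots,\overline W_n$. Then $\pi_{x,n_-}$ and $\pi_{x,n_+}$ denote the orthogonal projections onto the lines spanned by $e_1\wedge\cdots\wedge e_{n_-}$ and $e_{n_-+1}\wedge\cdots\wedge e_n$. Put $\Sigma^\mp=\set{(x,\mp\lambda\omega_0(x));\,\lambda>0}$.

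The next theorem is due to Hsiao \cite[Part I, Theorem 1.2 and Chapters 8, 9]{hsiao}; see also~\cite{hm}.

\begin{thm}\label{t:szego}
Under Assumption~\ref{a:main}, $S=S_-+S_+$ with bounded operators $S_\mp:L^2_{(0,q)}(X)\To{\rm Ker\,}\Box^q_b$ whose kernels are smooth off the diagonal, and $S_+=0$ if $q\neq n_+$. On each coordinate patch $D$,
\[
S_\mp\equiv I_{\varphi_\mp}(s_\mp),\qquad s_\mp\in S^n_{\rm cl},\qquad (s_\mp)_0(x,x)=\tfrac12\pi^{-n-1}\abs{\det\mathcal L_x}\pi_{x,n_\mp}.
\]
The phases are smooth, vanish exactly on the diagonal, and satisfy
\[
\im\varphi_\mp\geq0,\qquad \varphi_+=-\overline{\varphi_-},\qquad \dd_x\varphi_\mp=-\dd_y\varphi_\mp=\mp\omega_0\ \text{ on the diagonal}.
\]
Each $p\in D$ has local coordinates with $\omega_0(p)=\dd x_{2n+1}$ in which, near $(p,p)$,
\begin{equation}\label{e:im}
\im\varphi_\mp(x,y)\geq C^{-1}\abs{x'-y'}^2 .
\end{equation}
\end{thm}

In these coordinates $\varphi_\mp=\pm(y_{2n+1}-x_{2n+1})+o(\abs{x-y})$ as $x,y\To p$. Using this when $\abs{x'-y'}\leq\abs{x_{2n+1}-y_{2n+1}}$, and \eqref{e:im} otherwise, we get near $(p,p)$
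\begin{equation}\label{e:lower}
\abs{\varphi_\mp(x,y)}\geq C^{-1}\abs{x-y}^2 .
\end{equation}

\begin{defn}[\cite{gh1,gh}]\label{d:szego}
An operator $H$ on $(0,q)$ forms belongs to $\Psi_n(X)$ if its kernel is smooth off the diagonal and, on each coordinate patch, $H\equiv I_{\varphi_-}(a_-)+I_{\varphi_+}(a_+)$ with $a_\mp\in S^n_{\rm cl}$, where $a_+=0$ if $q\neq n_+$. The leading coefficient of $a_\mp$ is denoted by $\sigma^0_{H,\mp}$.
\end{defn}

\subsection{The complex stationary phase formula}

We quote the following from Melin and Sj\"ostrand \cite[\S2, especially Theorem 2.3]{ms}. A tilde denotes an almost analytic extension in the variable $u$.

\begin{thm}\label{t:sp}
Let $\Phi(u,v)$ be smooth near $(u_0,v_0)\in\Real^d\times\Real^{d'}$, with $\im\Phi\geq0$. Suppose that $\Phi=0$, $\dd_u\Phi=0$ and $\det\Phi''_{uu}\neq0$ at $(u_0,v_0)$. For $v$ near $v_0$, let $U(v)\in\mathbb C^d$ be the solution near $u_0$ of $\pr_u\Td\Phi(U,v)=0$, and put $\psi(v)=\Td\Phi(U(v),v)$. Then $\im\psi\geq0$, and there are smooth functions $\gamma_{\nu\alpha}$ such that, for smooth $g(u,v)$ supported where $u$ is close to $u_0$,
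\[
\int e^{it\Phi}g\,\dd u\sim e^{it\psi(v)}\sum_{\nu\geq0}t^{-\frac d2-\nu}\sum_{\abs\alpha\leq2\nu}\gamma_{\nu\alpha}(v)\,\Td{\pr_u^\alpha g}(U(v),v),\qquad t\To+\infty.
\]
If the sum is restricted to $\nu<N$, the $v$-derivatives of order $j$ of the error are $O(t^{j-d/2-N})$.
\end{thm}

We also use the form this takes for a classical pseudodifferential operator $Q$ of order $0$ \cite[\S2]{ms}. For $a\in S^n_{\rm cl}$, locally near the diagonal,
\begin{equation}\label{e:pdo}
Q\,I_{\varphi_\mp}(a)\equiv I_{\varphi_\mp}(b),\qquad b\in S^n_{\rm cl},\qquad b_0(x,x)=\sigma^0_Q(x,\mp\omega_0(x))\,a_0(x,x).
\end{equation}

\section{Functional calculus for Toeplitz operators}

When only one sign is involved, we often drop it and write $\varphi$, $s$, $f$, $A_j$.

\subsection{Symbol spaces with weights}

\begin{defn}\label{d:weight}
Let $r\geq0$ be an integer. A symbol $a\in S^n_{\rm cl}$ has \emph{weight} $r$ if
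\[
a_l(x,y)=O(\abs{x-y}^{r-2l})\quad\text{locally, whenever }2l<r .
\]
Let $\F^r_\mp$ be the space of operators whose kernel is smooth off the diagonal and which, on each coordinate patch, are $\equiv I_{\varphi_\mp}(a)$ for some $a$ of weight $r$.
\end{defn}

Since $I_\varphi(a)$ is smooth off the diagonal, a partition of unity shows that it is enough to find $a$ near each point $(p,p)$. An operator $A\in\F^0_\mp$ has $\WF'(A)\subset{\rm diag\,}(\Sigma^\mp\times\Sigma^\mp)$. Hence it acts on smooth forms and on distributions, and its product in either order with a smoothing operator, or with an element of $\F^0_\pm$, is smoothing \cite[\S8.2]{hor}. In particular
\begin{equation}\label{e:signs}
SA\equiv S_\mp A\quad\text{for }A\in\F^0_\mp,\qquad\text{and}\qquad S_\mp=SS_\mp\equiv S_\mp^2 .
\end{equation}

\begin{lem}\label{l:reg}
For each $k\in\mathbb N$ there is an $r$ such that $I_\varphi(a)\in\C^k$ for all $a$ of weight $r$.
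\end{lem}

\begin{proof}
Put $M=n+k+2$ and $r=4M+2k$. An amplitude of order $n-M=-k-2$ gives a $\C^k$ function, by absolute convergence. So we need only consider the terms $a_lt^{n-l}$ with $l<M$. For these, $a_l$ vanishes to order $2M+2k+2$ on the diagonal. By \eqref{e:lower}, the derivatives of $a_l\varphi^{-M}$ of order at most $k$ are $O(\abs{x-y}^2)$, so $a_l\varphi^{-M}\in\C^k$. Integration by parts in $t$ gives
\[
I_\varphi(a_lt^{n-l})=a_l\varphi^{-M}\int_0^\infty e^{it\varphi}(i\pr_t)^M\bigl(\theta(t)t^{n-l}\bigr)\,\dd t,
\]
and the last amplitude has order at most $-k-2$.
\end{proof}

\begin{lem}\label{l:sum}
If $a^{(j)}$ has weight $j$ for $j=0,1,\ldots$, there is an $a\in S^n_{\rm cl}$ such that $a-\sum_{j<N}a^{(j)}$ has weight $N$ for all $N$.
\end{lem}

\begin{proof}
For fixed $l$, the order of vanishing of $a^{(j)}_l$ on the diagonal is at least $j-2l$, which tends to infinity with $j$. By Borel's lemma, there is a smooth $a_l$ whose Taylor series along the diagonal is that of $\sum_ja^{(j)}_l$. Take $a\sim\sum_la_lt^{n-l}$.
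\end{proof}

\subsection{Composition of Fourier integral operators of Szeg\H{o} type}\label{s:comp}

In this subsection we check that weights add under composition. We work near a point $(p,p)$, in the coordinates of \eqref{e:im}. The first lemma is the uniqueness of the Szeg\H{o} phase, known from~\cite{hm}; we include a direct proof.

\begin{lem}\label{l:phase}
Let $\psi$ be smooth near $(p,p)$, with $\im\psi\geq0$, and with $\psi=0$ and $\dd\psi=\dd\varphi$ on the diagonal. Suppose that $I_\psi(c)\equiv I_\varphi(s)$ for some $c\in S^n_{\rm cl}$. Then, near $(p,p)$, $\psi=h\varphi$ with $h$ smooth and equal to $1$ on the diagonal. Moreover, for every $a\in S^n_{\rm cl}$,
\begin{equation}\label{e:change}
I_\psi(a)\equiv I_\varphi(a'),\qquad a'\sim\sum_{l\geq0}h^{l-n-1}a_l\,t^{n-l}.
\end{equation}
\end{lem}

\begin{proof}
Put $z=(x,y')$ and consider the vector fields
\[
V_j=\pr_{z_j}-\frac{\pr_{z_j}\varphi}{\pr_{y_{2n+1}}\varphi}\,\pr_{y_{2n+1}},
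\]
which annihilate $\varphi$. We show by induction on $\abs\alpha$ that $V^\alpha\psi=0$ on the diagonal. This holds for $\alpha=0$. Fix $x$, and evaluate at $y=(x',x_{2n+1}+\varepsilon)$ with $\varepsilon\To0^+$. There $\abs\varphi$ is comparable to $\varepsilon$ and $\psi/\varphi\To1$. So \eqref{e:pole} gives $c_0(x,x)=s_0(x,x)\neq0$, and also
\[
V^\alpha I_\psi(c)=I_\varphi(V^\alpha s)+O(1)=O(\varepsilon^{-n-1}).
\]
By Leibniz' rule, the left side is $(V^\alpha\psi)\,I_\psi(itc)$ plus terms of the form
\[
(V^{\beta_1}\psi)\cdots(V^{\beta_m}\psi)\,I_\psi\bigl((it)^mV^\gamma c\bigr),\qquad m\geq0,\quad \abs{\beta_i}<\abs\alpha .
\]
By the induction hypothesis and \eqref{e:pole}, these are $O(\varepsilon^m\varepsilon^{-n-m-1})$. On the other hand, $\abs{I_\psi(itc)}$ is comparable to $\varepsilon^{-n-2}$. Hence $V^\alpha\psi=O(\varepsilon)$, which completes the induction.

Malgrange's division theorem \cite[Theorem 7.5.6]{hor} gives $\psi=h_0\varphi+\rho(z)$ with $h_0$, $\rho$ smooth. On the diagonal $\pr_z^\alpha\rho=V^\alpha\psi=0$, so $\rho$ vanishes there to infinite order. By \eqref{e:lower}, $h=h_0+\rho/\varphi$ is smooth. It equals $1$ on the diagonal because $\dd\psi=\dd\varphi\neq0$ there.

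For $0\leq\kappa\leq1$ put $h_\kappa=1+\kappa(h-1)$. Then $\im(h_\kappa\varphi)\geq0$, and for $k=n-l$,
\[
\pr_\kappa\bigl(e^{ith_\kappa\varphi}h_\kappa^{k+1}t^k\bigr)=\frac{h-1}{h_\kappa}\,\pr_t\bigl(e^{ith_\kappa\varphi}(h_\kappa t)^{k+1}\bigr).
\]
Multiply by $h^{-k-1}a_l\,\theta(t)$ and integrate in $\kappa$ and $t$. The left side gives $I_\psi(a_lt^k)-I_\varphi(h^{-k-1}a_lt^k)$. The right side gives a smooth function, since $\theta'$ has compact support. This proves \eqref{e:change} term by term, and the tails of the expansions give arbitrarily regular kernels.
\end{proof}

\begin{lem}\label{l:comp}
If $A\in\F^r_\mp$ and $B\in\F^{r'}_\mp$, then $AB\in\F^{r+r'}_\mp$.
\end{lem}

\begin{proof}
The kernel of $AB$ is smooth off the diagonal. Let $a$, $b$ be amplitudes of $A$, $B$ of weights $r$, $r'$, and let $\chi$ be a cut-off function equal to $1$ near $p$. Near $(p,p)$ we have $AB\equiv A\chi B$, which is an integral over $(w,t,t')$ with phase $t\varphi(x,w)+t'\varphi(w,y)$. At $x=w=y=p$, the $w$-differential of this phase is $\pm(t-t')\omega_0(p)$. Given $\delta>0$, if the support of $\chi$ is small and $x,y$ are close to $p$, integration by parts in $w$ therefore shows that the region $\abs{t'/t-1}\geq\delta$ contributes a smooth kernel. Setting $t'=t\sigma$, we obtain
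\[
AB\equiv\int_0^\infty\theta(t)\Bigl(\iint e^{it\Phi}g\,\dd w\,\dd\sigma\Bigr)\dd t,\qquad \Phi=\varphi(x,w)+\sigma\varphi(w,y),
\]
where
\[
g\sim\sum_{k,l\geq0}t^{2n+1-k-l}g_{kl},\qquad g_{kl}=\chi_1(w,\sigma)\,\sigma^{n-l}\,a_k(x,w)\,b_l(w,y).
\]
Here $\chi_1$ is a cut-off function near $(p,1)$, multiplied by the density of $\dd v$.

We apply Theorem~\ref{t:sp} with $u=(w,\sigma)$, $v=(x,y)$ and $d=2n+2$. When $x=y$, the point $u=(x,1)$ is critical and the critical value is $0$. For $x=y=p$ we have $\Phi''_{\sigma\sigma}=0$ and $\Phi''_{\sigma w}=\mp\dd w_{2n+1}$, so $\det\Phi''_{uu}=-\det\Phi''_{w'w'}$. This is not zero, since $\im\Phi''_{w'w'}$ is positive definite by \eqref{e:im}. Hence $AB\equiv I_\psi(c)$, with $c\in S^n_{\rm cl}$ and
\begin{equation}\label{e:cm}
c_m(x,y)=\sum_{k+l+\nu=m}\ \sum_{\abs\alpha\leq2\nu}\gamma_{\nu\alpha}(x,y)\,\Td{\pr_u^\alpha g_{kl}}\bigl(U(x,y),x,y\bigr),\qquad U(x,x)=(x,1).
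\end{equation}
The function $g_{kl}$ vanishes to order at least $r+r'-2k-2l$ on $\set{x=w=y}$. At most $2\nu$ derivatives are taken, and almost analytic extension preserves the order of vanishing at real points. So $c_m$ vanishes to order at least $r+r'-2m$ on the diagonal; that is, $c$ has weight $r+r'$.

The phase $\psi$ does not depend on $A$ or $B$. On the diagonal, $\psi=0$ and $\dd\psi=\dd_v\Phi=\dd\varphi$. Taking $A=B=S_\mp$ and using \eqref{e:signs}, we see that $\psi$ satisfies the hypotheses of Lemma~\ref{l:phase}. Now \eqref{e:change} replaces $\psi$ by $\varphi$ and preserves the weight.
\end{proof}

\subsection{The Taylor expansion and the proof of the main results}

Recall the operators $A_{j,\mp}$ and $B_N$ of \eqref{e:Aj} and \eqref{e:BN}. The following lemma is the key point.

\begin{lem}\label{l:Aj}
$A_{j,\mp}\in\F^j_\mp$ for all $j\geq0$.
\end{lem}

\begin{proof}
By induction $SA_j=A_j$ for all $j$, and $A_0\in\F^0_\mp$. Suppose that $A_j\in\F^j_\mp$. Then $A_j\equiv S_\mp A_j$ by \eqref{e:signs}, and
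\begin{equation}\label{e:key}
A_{j+1}=S(PA_j-A_jf)\equiv S_\mp\Bigl((P-f)S_\mp\circ A_j+[f,A_j]\Bigr).
\end{equation}
The principal symbol of $P-f$ vanishes on $\Sigma^\mp$, so $(P-f)S_\mp\in\F^1_\mp$ by \eqref{e:pdo}. The kernel of $[f,A_j]$ is $(f(x)-f(y))A_j(x,y)$, so $[f,A_j]\in\F^{j+1}_\mp$. Lemma~\ref{l:comp} now gives $A_{j+1}\in\F^{j+1}_\mp$.
\end{proof}

\begin{lem}\label{l:rem}
Let $\tau\in\C^\infty_c(\Real)$ and $k\in\mathbb N$. For $N$ large, $\tau(T)S-B_N$ is bounded from the Sobolev space $H^{-k}$ to $L^2$.
\end{lem}

\begin{proof}
Fix a sign. The $j$-th derivative of $\mu\mapsto e^{i\mu T}S_\mp e^{-i\mu f}$ is $i^je^{i\mu T}A_je^{-i\mu f}$. We write Taylor's formula for this function at $\mu=0$ and multiply on the right by $e^{i\mu f}$:
\[
e^{i\mu T}S_\mp-\sum_{j<N}\frac{(i\mu)^j}{j!}A_je^{i\mu f}=\frac{(i\mu)^N}{(N-1)!}\int_0^1(1-\kappa)^{N-1}e^{i\kappa\mu T}A_Ne^{i(1-\kappa)\mu f}\,\dd\kappa .
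\]
For $N$ large, $A_N$ has a $\C^k$ kernel by Lemmas~\ref{l:reg} and~\ref{l:Aj}, so it is bounded from $H^{-k}$ to $L^2$. Multiplication by $e^{i\mu f}$ has norm $O((1+\abs\mu)^k)$ on $H^{-k}$, and $e^{i\kappa\mu T}$ is unitary on $L^2$. So the right side has norm $O((1+\abs\mu)^{N+k})$ from $H^{-k}$ to $L^2$. Integrate against the rapidly decreasing function $\hat\tau(\mu)/2\pi$ and add over the signs. By Fourier inversion, the left side becomes $\tau(T)S-B_N$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:taylor}]
The statements are linear in $\tau$, and $T$, $f_\mp$ are bounded. So we may assume that $\tau$ is real and compactly supported. Then $Z:=\tau(T)S$ is self-adjoint, because $S$ commutes with $T$.

Let $D$ be a coordinate patch. By Lemma~\ref{l:Aj}, $A_{j,\mp}\tau^{(j)}(f_\mp)/j!$ has on $D$ an amplitude $b^{(j)}_\mp$ of weight $j$, and we take $b^{(0)}_\mp=s_\mp(x,y,t)\,\tau(f_\mp(y))$. Let $b_\mp$ be the sum of the $b^{(j)}_\mp$ given by Lemma~\ref{l:sum}. Since $b_\mp-b^{(0)}_\mp$ has weight $1$,
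\begin{equation}\label{e:b0}
(b_\mp)_0(x,x)=\tau(f_\mp(x))\,(s_\mp)_0(x,x).
\end{equation}

We treat two cases at once:
\begin{itemize}
\item $W=D\times D$ and $B=I_{\varphi_-}(b_-)+I_{\varphi_+}(b_+)$;
\item $W$ is the complement of the diagonal in $X\times X$ and $B=0$.
\end{itemize}
In both cases $W$ is invariant under $(x,y)\mapsto(y,x)$, and every point of $\WF(B)$ has $\xi\neq0$ and $\eta\neq0$. By Lemma~\ref{l:reg}, for each $k$,
\begin{equation}\label{e:close}
B-B_N\in\C^k(W)\quad\text{for $N$ large}.
\end{equation}
We claim that $K:=Z-B$ is smooth on $W$.

Write $K=(Z-B_N)+(B_N-B)$. Cut off by a product $\chi(x)\chi'(y)$ supported in $W$, and take the Fourier transform in local coordinates and frames. The cut-off exponentials $\chi(x)e^{-ix\xi}$ are bounded in $L^2$, while $\chi'(y)e^{-iy\eta}$ has $H^{-k}$ norm $O((1+\abs\eta)^{-k})$. So Lemma~\ref{l:rem} and \eqref{e:close} show that this Fourier transform is $O((1+\abs\eta)^{-k})$ for every $k$, uniformly in $\xi$. Therefore
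\begin{equation}\label{e:wf}
\WF(K)\subset\set{\eta=0}.
\end{equation}
It follows that $Z=B+K$ has no point with $\xi=0$ in its wave front set over $W$. As $Z(x,y)=Z(y,x)^*$, it has no point with $\eta=0$ either. The same is then true of $K=Z-B$. Together with \eqref{e:wf}, this gives $\WF(K)=\emptyset$, as claimed.

The two cases show that $Z\in\Psi_n(X)$, with amplitudes $b_\mp$. Formula \eqref{e:lead} follows from \eqref{e:b0} and Theorem~\ref{t:szego}. Theorem~\ref{t:taylor} follows from \eqref{e:close} and the compactness of $X$.
\end{proof}

\begin{rem}
The principal symbol of $P$ need not be scalar. Since $\pi_{x,n_\mp}$ has rank one, a smooth real function $f_\mp$ is defined in general by
\[
\pi_{x,n_\mp}\,\sigma^0_P(x,\mp\omega_0(x))\,\pi_{x,n_\mp}=f_\mp(x)\,\pi_{x,n_\mp}.
\]
By \eqref{e:pdo} and the case $m=0$ of \eqref{e:cm}, we have $S_\mp(P-f_\mp)S_\mp\in\F^1_\mp$, which is all that \eqref{e:key} requires. So both theorems remain true, with $\tau(f_\mp(x))$ in \eqref{e:lead}.
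\end{rem}

\end{document}
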